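\documentclass[oneside,11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ccf}{C_{\rm c}^\infty}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Tr}{Tr}

\title[Dirac--Coulomb two-point functions]{An elementary approach to Dirac--Coulomb two-point functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

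\begin{document}

\begin{abstract}
We give a short proof of the theorem of Baskin, Wrochna and Wunsch that the \emph{in} and \emph{out} vacua of a Dirac field in a Coulomb potential with a time-dependent smooth part are Hadamard for $r\neq0$. The proof consists of a change of variables in the Dyson series and an integration by parts in time. We also reprove their theorem on relative charge densities, using the scaling vector field and Hardy's inequality. This removes a regularity hypothesis and improves the bound at the nucleus from $O(r^{-2-\ep})$ to $O(r^{-1})$. Neither argument uses the b-calculus or a propagation of singularities theorem.
\end{abstract}

\maketitle

\section{Introduction and main result}

\subsection{Introduction}
The Hadamard condition selects the states of a quantum field for which Wick powers and perturbative series can be renormalized \cite{Rad,BF}. For Dirac fields on smooth backgrounds it is well understood \cite{Hol,SV01,Zahn}. A point nucleus raises two questions which that theory leaves open:
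\begin{enumerate}
\item Do the physical vacua satisfy the Hadamard condition away from the nucleus, even though singularities may be diffracted by it?
\item Is the relative charge of two Hadamard states finite near the nucleus?
\end{enumerate}

Baskin, Wrochna and Wunsch \cite{BWW} answered both in the affirmative. They extend the diffractive propagation theorem of Baskin--Wunsch \cite{BW} to time-dependent potentials, solve the Cauchy problem in b-Sobolev spaces of all orders, and propagate an operator b-wavefront set. The purpose of this paper is to obtain the same answers by elementary means.

\subsection{Main results}\label{ss:main}
We keep the setting and the sign conventions of \cite{BWW}. Let $r=|x|$ for $x\in\rr^3$, let $\alpha_k,\beta$ be the Dirac matrices, and consider $H(t)=H_0+V(t)$ in $L^2=L^2(\rr^3;\cc^4)$, where
\begin{equation}\label{eq:H}
H_0=-i\alpha\cdot\nabla-\frac{\kappa}{r}+m\beta,\qquad V(t)=\sum_{k=1}^3\alpha_kA_k(t)-A_{0,\infty}(t).
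\end{equation}
Here $m\in\rr$ and $|\kappa|<\frac12$. The real potentials $A_k,A_{0,\infty}$ belong to $C^\infty(\rr^{1,3})\cap\ccf(\rr_t;L^\infty(\rr^3))$ and are supported in $\{t_-<t<t_+\}$. We write $D=i\p_t+H(t)$, and $U(t,s)$ for the unitary propagator of $Du=0$. We also set
\[
X^\circ=\rr^3\setminus\{0\},\qquad M^\circ=\rr\times X^\circ .
\]

A \emph{density matrix} is a family $\gamma(t)=U(t,s)\gamma(s)U(s,t)$ of operators on $L^2$ with $0\le\gamma(t)\le\one$. Its \emph{two-point functions} are the operators on spacetime whose kernels in the time variables are
\[
\Lambda^-(t,t')=\gamma(t)U(t,t'),\qquad \Lambda^+(t,t')=(\one-\gamma(t))U(t,t').
\]
The \emph{in} and \emph{out} vacua are given by $\gamma(t_-)=\one_{]-\infty,0]}(H_0)$ and by $\gamma(t_+)=\one_{]-\infty,0]}(H_0)$, respectively. The Hadamard condition (Definition~\ref{def:had}) asks that the wavefront set $\WF'(\Lambda^\pm)$ over $M^\circ\times M^\circ$ lie in $\Sigma^\pm\times\Sigma^\pm$, where
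\[
\Sigma^\pm=\{(t,x;\tau,\xi)\in T^*M^\circ \mid \pm\tau=|\xi|>0\}.
\]

\begin{theorem}\label{thm1}
The \emph{in} and \emph{out} vacua are Hadamard. More precisely, for either state, over $M^\circ\times M^\circ$,
\begin{equation}\label{eq:main}
\WF'(\Lambda^\pm)\subset(\Sigma^\pm\times\Sigma^\pm)\cap\{\tau=\tau'\}.
\end{equation}
\end{theorem}

This contains \cite[Thm.~1.1]{BWW}, where it is assumed in addition that $0$ is not in the spectrum of $H_0$. The application to perturbative QFT in \cite[Cor.~1.2]{BWW} depends only on the Hadamard property, so it follows as well.

\begin{theorem}\label{thm2}
Let $\gamma,\gamma_{\rm ref}$ be any two Hadamard density matrices. Then the Schwartz kernel $K$ of $\Lambda^--\Lambda^-_{\rm ref}$ is smooth on $M^\circ\times M^\circ$, and for all integers $j,k\ge0$ and all $L>0$,
\begin{equation}\label{eq:K}
|\p_t^j\p_{t'}^kK(t,x;t',x')|\le C_{jkL}\,(rr')^{-1/2},\qquad |t|,|t'|<L,\quad 0<r,r'<1 .
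\end{equation}
Consequently, the relative charge density
\[
\rho_{\gamma,\gamma_{\rm ref}}(t,x)=\Tr_{\cc^4}(\gamma(t)-\gamma_{\rm ref}(t))(x,x)
\]
is a well-defined element of $C^\infty(M^\circ)\cap C^\infty(\rr;L^1_{\rm loc}(\rr^3))$. It and each of its time derivatives are $O(r^{-1})$ as $r\to0$, locally uniformly in $t$.
\end{theorem}

This contains \cite[Thm.~1.3]{BWW}, which gives the bound $O(r^{-2-\ep})$ for states whose two-point functions also preserve conormal regularity at $r=0$. Since that hypothesis is absent here, Theorem~\ref{thm1} is all that is needed to apply Theorem~\ref{thm2} to the two vacua.

\subsection{Method of proof, structure of paper}
Theorem~\ref{thm1} comes from the factorization
\[
U(t,0)=W(t)e^{itH_0},
\]
with the origin of time placed in the static past. The M{\o}ller operator $W(t)$ is smooth in $t$ \emph{in operator norm}, because changing $t$ merely translates the bounded perturbation $V$. All high frequencies in time are therefore carried by $e^{itH_0}$, where the spectral theorem controls them. The Coulomb singularity stays inside $H_0$ and is never examined.

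For Theorem~\ref{thm2} we show that a solution near $r=0$ is bounded by its values on a compact subset of $M^\circ$ in the static past. The estimate has no remainder term, so it can be applied to each variable of $K$ in turn.

Several of the ideas have precedents. Starting from a static region goes back to Fulling--Narcowich--Wald \cite{FNW} and is also the strategy of \cite{BWW}. Deducing the Hadamard condition for stationary states from spectral information in time follows Sahlmann--Verch \cite{SV00} and Strohmaier--Verch--Wollenberg \cite{SVW}, and the use of positivity in Lemma~\ref{lem:smooth} is modeled on \cite{SVW}. Differentiating scattering data in the reference time underlies the energy shift studied by Avron--Elgart--Graf--Sadun \cite{AEGS}. Lemma~\ref{lem:obs} is a variant of the multiplier method of Morawetz \cite{Mor} and of control theory \cite{Lions}; the role of scaling for the Dirac--Coulomb equation is discussed in \cite{BW}.

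The work closest in spirit is that of Contini--Strohmaier \cite{CS} on Klein--Gordon fields with a timelike boundary. They propagate the sign of the energy without following reflected rays. Their argument uses the small b-calculus and smooth well-posedness, and concerns smooth potentials. We stress that our method does not locate singularities along rays. In particular it does not recover the diffractive propagation theorem or the b-Sobolev and b-wavefront set results which \cite{BWW} establishes along the way.

Section~\ref{sec2} contains the results on solutions and Section~\ref{sec3} the proofs of the theorems. The proof of Theorem~\ref{thm1} consists of Lemma~\ref{lem:W} and \S\ref{ss:vac} only.

\section{Regularity of solutions and observability}\label{sec2}

\subsection{Notation and domains}
Norms without subscript are $L^2$ norms or operator norms on $L^2$, and $\ang{\lambda}=(1+\lambda^2)^{1/2}$. Scalar products are linear in the second argument. We translate time so that $t_-=1$, and put $U(t)=U(t,0)$. Thus
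\[
V(t)=0\quad\text{and}\quad U(t)=e^{itH_0}\qquad\text{for }t\le1.
\]

For $v\in H^1=H^1(\rr^3;\cc^4)$ we have $\|\alpha\cdot\nabla v\|=\|\nabla v\|$. Hardy's inequality and its immediate consequence read
\begin{equation}\label{eq:hardy}
\|v/r\|\le2\|\nabla v\|,\qquad (1-2|\kappa|)\|\nabla v\|\le\|(H_0-m\beta)v\| .
\end{equation}
By the Kato--Rellich theorem, $H_0$ is self-adjoint on $H^1$, its graph norm is equivalent to the $H^1$ norm, and $\ccf(X^\circ;\cc^4)$ is a core. The last fact means that, with $H_0v$ computed as a distribution on $X^\circ$,
\begin{equation}\label{eq:core}
v\in L^2\ \text{ and }\ H_0v\in L^2\quad\Longrightarrow\quad v\in H^1 .
\end{equation}
We give $\cD^\infty=\bigcap_k\Dom H_0^k$ the norms $\|v\|_k=\sum_{j\le k}\|H_0^jv\|$.

\subsection{Dirac--Coulomb propagator}
Since $V\in\ccf(\rr;B(L^2))$, the propagator is given by the Dyson series in the interaction picture \cite[\S X.12]{RS}. For $t\ge0$,
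\begin{equation}\label{eq:dyson}
U(t)=e^{itH_0}\sum_{n=0}^\infty i^n\int_{0\le s_n\le\dots\le s_1\le t}\tilde V(s_1)\cdots\tilde V(s_n)\,ds,
\end{equation}
where $\tilde V(s)=e^{-isH_0}V(s)e^{isH_0}$ and the integrals are strong. For $v\in L^2$ we put $(Tv)(t)=U(t)v$. Then $DTv=0$ in the sense of distributions on $M^\circ$.

\begin{lemma}\label{lem:W}
The family $W(t):=U(t)e^{-itH_0}$ is $C^\infty$ in $t\in\rr$ for the operator norm.
\end{lemma}

\begin{proof}
Fix $L>0$ and set $V_\sigma(t)=e^{i\sigma H_0}V(t-\sigma)e^{-i\sigma H_0}$. Substituting $\sigma_j=t-s_j$ in \eqref{eq:dyson} gives
\begin{equation}\label{eq:W}
W(t)=\sum_{n=0}^\infty i^n\int_{0\le\sigma_1\le\dots\le\sigma_n\le L}V_{\sigma_1}(t)\cdots V_{\sigma_n}(t)\,d\sigma,\qquad t<L .
\end{equation}
We could replace the upper limit $t$ by $L$ because $V_\sigma(t)=0$ for $\sigma\ge t$. For the same reason \eqref{eq:W} also holds for $t\le0$, where both sides equal $\one$.

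In \eqref{eq:W} the variable $t$ occurs only in the argument of $V$. Each $V_\sigma$ is norm-smooth in $t$, and for $j\le k$ we have, uniformly in $\sigma$,
\[
\|\p_t^jV_\sigma(t)\|\le C_k:=\max_{l\le k}\,\sup_s\|\p_s^lV(s)\| .
\]
Hence the $n$-th term is norm-smooth, and by the Leibniz rule its $k$-th derivative has norm at most $n^k(C_kL)^n/n!$. These bounds are summable in $n$.
\end{proof}

The rest of this section is needed only for Theorem~\ref{thm2}.

\begin{lemma}\label{lem:point}
The map $T$ is continuous from $\cD^\infty$ to $C^\infty(\rr;H^1)$ and to $C^\infty(M^\circ;\cc^4)$. For $u=Tv$ with $v\in\cD^\infty$,
\begin{equation}\label{eq:point}
|\p_t^ju(t,x)|\le C_{jL}\,r^{-1/2}\|v\|_{j+2},\qquad |t|\le L,\quad 0<r\le1 .
\end{equation}
\end{lemma}

\begin{proof}
All bounds below are uniform for $|t|\le L$. By Lemma~\ref{lem:W}, $u=W(t)e^{itH_0}v$ lies in $C^\infty(\rr;L^2)$, and $\|\p_t^ju\|\lesssim\|v\|_j$. From $H_0u=-i\p_tu-Vu$ and \eqref{eq:core} we obtain $u\in C^\infty(\rr;H^1)$, with $\|\p_t^ju\|_{H^1}\lesssim\|v\|_{j+1}$.

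For $\phi\in\ccf(\rr^3)$ the equation gives
\begin{equation}\label{eq:ell}
-i\alpha\cdot\nabla(\phi u)=-i(\alpha\cdot\nabla\phi)u+\kappa\frac{\phi}{r}u-\phi\,(i\p_t+m\beta+V)u .
\end{equation}
The operator $\alpha\cdot\nabla$ is elliptic. Taking $\phi\in\ccf(X^\circ)$ and using induction on $k$, we find that $T:\cD^\infty\to C^\infty(\rr;H^k_{\rm loc}(X^\circ))$ is continuous for every $k$. This proves the first assertion.

Now take $\phi$ equal to the coordinate $x_l$ on $\{r\le1\}$. Then $\phi/r$ is bounded and $|\nabla(\phi/r)|\lesssim1/r$, so multiplication by $\phi/r$ is bounded on $H^1$ by Hardy's inequality. Applying $\p_t^j$ to \eqref{eq:ell}, we conclude that $g=\phi\,\p_t^ju(t)$ satisfies
\[
\|g\|_{C^{0,1/2}}\lesssim\|g\|_{H^2}\lesssim\|v\|_{j+2},
\]
where the first step is the Sobolev--Morrey embedding in $\rr^3$. Moreover $g(0)=0$, since $g/r^2$ is square integrable near $0$ by Hardy's inequality while $1/r^2$ is not. Thus $|x_l|\,|\p_t^ju(t,x)|\lesssim r^{1/2}\|v\|_{j+2}$ for $r\le1$. Summing over $l=1,2,3$ gives \eqref{eq:point}.
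\end{proof}

\subsection{Scaling and observability}
A time translation is the difference of two scaling vector fields with different centers. We use this to bound a solution near the nucleus by its values in a shell. Fix
\[
R=\frac{1-2|\kappa|}{8+24|m|}\le\frac18 .
\]

\begin{lemma}\label{lem:obs}
There is a constant $C$ such that for all $v\in\cD^\infty$,
\[
\|v\|_{L^2(r<R)}\le C\,\|Tv\|_{C^1([-1,0]\times\{R\le r\le2R\})} .
\]
\end{lemma}

\begin{proof}
Throughout, $t\in[-1,0]$, so $D=i\p_t+H_0$. Let $u=Tv$, and let $F$ be the $C^1$ norm in the statement. Choose $\psi\in\ccf(\{r<2R\})$ equal to $1$ on $\{r\le R\}$, and set
\[
w=\psi u,\qquad f=Dw=-i(\alpha\cdot\nabla\psi)u,\qquad E=\sup_{t\in[-1,0]}\|\nabla w(t)\|<\infty .
\]
The $L^2$ norms of $f(t)$ and of its first derivatives are at most $CF$. Hardy's inequality gives $\|w(t)\|\le4RE$. It therefore suffices to prove that $E\le CF$.

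For $a\in\{-1,0\}$ let $Z_a=(t-a)\p_t+x\cdot\nabla$. Since $D-m\beta$ is homogeneous of degree $-1$ and invariant under time translations, $[D,Z_a]=D-m\beta$. Hence, on $M^\circ$,
\[
DZ_aw=(Z_a+1)f-m\beta w .
\]
Both $z=Z_aw$ and the right-hand side are smooth in $t$ with values in $L^2$, so $z(t)\in H^1$ by \eqref{eq:core}. The symmetry of $H_0$ then gives $\big|\p_t\|z\|^2\big|\le2\|z\|\,\|Dz\|$. At $t=a$ we have $z=x\cdot\nabla w$, whose norm is at most $2RE$. Integrating from $a$, we get
\[
\|Z_aw(t)\|\le2RE+4|m|RE+CF .
\]
Since $\p_t=Z_{-1}-Z_0$, it follows that $\|\p_tw(t)\|\le(4+8|m|)RE+CF$. Finally, $(H_0-m\beta)w=f-i\p_tw-m\beta w$, so \eqref{eq:hardy} yields
\[
(1-2|\kappa|)E\le(4+12|m|)RE+CF=\tfrac12(1-2|\kappa|)E+CF .
\]
Thus $E\le CF$.
\end{proof}

\begin{proposition}\label{prop:obs}
Let $L>0$ and $\Omega=[-1,0]\times\{R\le r\le L+3\}$. For each $j\ge0$ there is a constant $C$ such that every $u\in T\cD^\infty$ satisfies
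\[
|\p_t^ju(t,x)|\le C\,r^{-1/2}\|u\|_{C^{j+3}(\Omega)},\qquad |t|\le L,\quad0<r\le1 .
\]
\end{proposition}

\begin{proof}
We first recall why the speed of propagation is finite. For $u=Tv$ with $v\in\cD^\infty$ we have $\p_t|u|^2=\operatorname{div}(u^*\alpha u)$ in $L^1(\rr^3)$, and $|u^*\alpha u|\le|u|^2$. So if $\theta\ge0$ is smooth, non-increasing and constant outside a compact interval, differentiation in $t$ shows that
\[
\int\theta(r+|t|)\,|u(t,x)|^2\,dx\le\int\theta(r)\,|v(x)|^2\,dx .
\]
In particular, if $v$ vanishes for $r\le L+2$, then $u$ vanishes for $r+|t|<L+2$.

Now let $v\in\cD^\infty$ be arbitrary, and choose $\psi\in\ccf(\{r<L+3\})$ equal to $1$ on $\{r\le L+2\}$. As $v$ is smooth on $X^\circ$, we have $[H_0^k,\psi]v\in\ccf(X^\circ;\cc^4)$ for all $k$, so $\psi v\in\cD^\infty$. By the previous paragraph, $u=T(\psi v)$ near $\{|t|\le L,\ r\le1\}$. In view of \eqref{eq:point}, it remains to show that
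\[
\|H_0^k(\psi v)\|\lesssim\|u\|_{C^{k+1}(\Omega)},\qquad k\le j+2 .
\]
For the part of the norm over $\{r\ge R\}$ this is clear, because $v=u(0)$ and $H_0$ has smooth coefficients there. On $\{r<R\}$ we have $H_0^k(\psi v)=H_0^kv$. We apply Lemma~\ref{lem:obs} to this vector, noting that $TH_0^kv=(-i\p_t)^ku$ for $t\le1$.
\end{proof}

\section{Singularities of two-point functions}\label{sec3}

\subsection{Hadamard condition}
Write $p=(t,x)$ and $\zeta=(\tau,\xi)$. For a test function $f\in\ccf(M^\circ;\cc^4)$, put $T^*f=\int U(t)^*f(t)\,dt$ and $f_\zeta=e^{ip\cdot\zeta}f$. The two-point functions of $\gamma$ are
\[
\Lambda^-=T\gamma(0)T^*,\qquad\Lambda^+=T(\one-\gamma(0))T^* .
\]
They are non-negative, and $D\Lambda^\pm=\Lambda^\pm D=0$ on $M^\circ$.

We denote by $\WF'(\Lambda)$ the wavefront set of the Schwartz kernel of $\Lambda$ over $M^\circ\times M^\circ$, with the sign of the second covector reversed \cite[Ch.~VIII]{Hor}. Thus a point $(p,\zeta_0;p',\zeta_0')$ with $(\zeta_0,\zeta'_0)\ne0$ lies outside $\WF'(\Lambda)$ exactly when $\ang{f_\zeta,\Lambda g_{\zeta'}}$ decays rapidly in some conic neighborhood of $(\zeta_0,\zeta_0')$, for all $f$ and $g$ supported close enough to $p$ and $p'$.

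\begin{definition}\label{def:had}
A density matrix is \emph{Hadamard} if
\[
\WF'(\Lambda^\pm)\cap\{\zeta\ne0,\ \zeta'\ne0\}\subset\Sigma^\pm\times\Sigma^\pm .
\]
\end{definition}

This is \cite[Def.~3.1]{BWW}, where the condition is also expressed through pseudodifferential cutoffs. Note that \eqref{eq:main} rules out points with $\zeta=0$ or $\zeta'=0$ as well. By the composition rule for wavefront sets \cite[Thm.~8.2.14]{Hor}, it therefore implies that $B_1\Lambda^\pm B_2^*$ is smoothing for all properly supported $B_1,B_2\in\Psi^0(M^\circ)$ such that the product of their microsupports misses $\Sigma^\pm\times\Sigma^\pm$.

\subsection{Two-point functions of the vacua}\label{ss:vac}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Let $P_-=\one_{]-\infty,0]}(H_0)$ and $P_+=\one-P_-$. For the \emph{in} vacuum, $\Lambda^\pm=TP_\pm T^*$. Given a real $\chi\in\ccf(\rr)$, define
\[
G(\tau)=\int\chi(t)e^{-it\tau}U(t)\,dt=\int\chi(t)W(t)e^{it(H_0-\tau)}\,dt .
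\]
By Lemma~\ref{lem:W} we may integrate by parts with $1-\p_t^2$. For every $N$ this gives
\[
G(\tau)=\Big(\int\big[(1-\p_t^2)^N(\chi W)\big](t)\,e^{it(H_0-\tau)}\,dt\Big)\ang{H_0-\tau}^{-2N},
\]
and the integral is bounded in norm uniformly in $\tau$. The spectral theorem now yields
\begin{equation}\label{eq:decay}
\begin{aligned}
\|G(\tau)P_\pm G(\tau')^*\|&\le C_N\sup_{\pm\lambda\ge0}\ang{\lambda-\tau}^{-2N}\ang{\lambda-\tau'}^{-2N}\\
&\le C_N\ang{d_\pm(\tau,\tau')}^{-2N},
\end{aligned}
\end{equation}
where $d_\pm$ is the distance in $\rr^2$ to the ray $\{(\lambda,\lambda)\mid\pm\lambda\ge0\}$.

Take $f=\chi(t)a(x)$ and $g=\chi(t)b(x)$ with $a,b\in\ccf(X^\circ;\cc^4)$. Such cutoffs suffice to localize the entries of the kernel to any compact set. We have
\[
\ang{f_\zeta,\Lambda^\pm g_{\zeta'}}=\big\langle e^{ix\cdot\xi}a,\;G(\tau)P_\pm G(\tau')^*e^{ix\cdot\xi'}b\big\rangle ,
\]
which is $O(\ang{d_\pm(\tau,\tau')}^{-2N})$ uniformly in $\xi,\xi'$. Since $d_\pm$ is continuous and homogeneous of degree one, this is rapid decay in a conic neighborhood of any $(\zeta,\zeta')$ at which $d_\pm>0$. Hence
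\[
\tau=\tau'\quad\text{and}\quad\pm\tau\ge0\qquad\text{on }\WF'(\Lambda^\pm).
\]
On $M^\circ$ the operator $D$ has smooth coefficients, and its principal symbol $-\tau+\alpha\cdot\xi$ is invertible unless $|\tau|=|\xi|$. Microlocal elliptic regularity, applied to $D\Lambda^\pm=\Lambda^\pm D=0$, shows that $|\xi|=|\tau|$ and $|\xi'|=|\tau'|$ on $\WF'(\Lambda^\pm)$. As $(\zeta,\zeta')\ne0$, the common value $\tau=\tau'$ cannot vanish. This proves \eqref{eq:main}.

For the \emph{out} vacuum, place the origin of time after $t_+$. Lemma~\ref{lem:W} still holds, as one sees by running its proof for $-H(-t)$. The argument above is then unchanged.
\end{proof}

\begin{remark}
The restriction on $\kappa$ played no role in this proof. Theorem~\ref{thm1} thus holds for every real $\kappa$ and every self-adjoint extension of $H_0|_{\ccf(X^\circ;\cc^4)}$, and likewise for several fixed nuclei.

One may also replace $P_\pm$ by $h_\pm(H_0)$, where $h_\pm\ge0$ are Borel functions with $h_++h_-=1$ and $h_\pm(\lambda)$ decays rapidly as $\lambda\to\mp\infty$. The supremum in \eqref{eq:decay} then runs over all $\lambda$ with the weight $h_\pm(\lambda)$, and the final bound is the same. This covers thermal states, as well as the functions of $H_0$ considered in \cite[\S3.2]{BWW}.
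\end{remark}

\subsection{Relative charge density}
Let $\gamma,\gamma_{\rm ref}$ be Hadamard, and set $Q=\gamma(0)-\gamma_{\rm ref}(0)$. Then
\begin{equation}\label{eq:diff}
TQT^*=\Lambda^--\Lambda^-_{\rm ref}=-(\Lambda^+-\Lambda^+_{\rm ref}).
\end{equation}
The following fact is standard. We include the proof to show that no further hypothesis on the states is needed.

\begin{lemma}\label{lem:smooth}
The kernel $K$ of $TQT^*$ is smooth on $M^\circ\times M^\circ$.
\end{lemma}

\begin{proof}
Let $\zeta_0\ne0$, and choose the sign so that $(p,\zeta_0)\notin\Sigma^\pm$. By positivity,
\[
|\ang{f_\zeta,\Lambda^\pm g_{\zeta'}}|^2\le\ang{f_\zeta,\Lambda^\pm f_\zeta}\,\ang{g_{\zeta'},\Lambda^\pm g_{\zeta'}} .
\]
The second factor is at most $\|g\|^2_{L^1(\rr;L^2)}$. If $f$ is supported near $p$, the first decays rapidly in a conic neighborhood of $\zeta_0$, by Definition~\ref{def:had}. So $(p,\zeta_0;p',\zeta_0')\notin\WF'(\Lambda^\pm)$ for all $p'$ and all $\zeta'_0$, including $\zeta_0'=0$. The same holds for $\Lambda^\pm_{\rm ref}$.

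By \eqref{eq:diff}, $\WF'(TQT^*)$ therefore contains no point with $\zeta\ne0$. By symmetry it contains none with $\zeta'\ne0$, so it is empty.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
We regularize $K$ so that Proposition~\ref{prop:obs} applies to it. Let $\varphi\in\ccf(]-1,1[)$ be even and non-negative with integral $1$. For $0<\ep<\frac12$ put
\[
J_\ep=\int\varphi(s)e^{i\ep sH_0}\,ds .
\]
The operator $J_\ep$ is self-adjoint, maps $L^2$ continuously to $\cD^\infty$, and tends strongly to $\one$ as $\ep\to0$. By Lemma~\ref{lem:point}, the evaluation map $e_\ep(p):v\mapsto(TJ_\ep v)(p)$ is a smooth function of $p\in M^\circ$ with values in $B(L^2,\cc^4)$. Hence $TJ_\ep QJ_\ep T^*$ has the smooth kernel
\[
K_\ep(p,p')=e_\ep(p)\,Q\,e_\ep(p')^* .
\]
This formula shows that $K_\ep(p,p')^*=K_\ep(p',p)$. It also shows that, for fixed $p'$, the columns of $K_\ep(\cdot,p')$ and of all its $p'$-derivatives belong to $T\cD^\infty$.

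We can therefore apply Proposition~\ref{prop:obs} in $p$, and then, after taking adjoints, in $p'$. For $|t|,|t'|\le L$ and $0<r,r'\le1$ we obtain
\begin{equation}\label{eq:twice}
\begin{aligned}
|\p_t^j\p_{t'}^kK_\ep(p,p')|&\le C\,r^{-1/2}\,\|\p_{t'}^kK_\ep(\cdot,p')\|_{C^{j+3}(\Omega)}\\
&\le C\,(rr')^{-1/2}\,\|K_\ep\|_{C^{j+k+6}(\Omega\times\Omega)},
\end{aligned}
\end{equation}
with $C$ independent of $\ep$.

For $t,t'<\frac12$ the evolution is static, so $J_\ep$ acts as a convolution in time:
\[
K_\ep(t,x;t',x')=\iint\varphi(s)\varphi(s')\,K(t+\ep s,x;t'+\ep s',x')\,ds\,ds' .
\]
By Lemma~\ref{lem:smooth}, the last norm in \eqref{eq:twice} is thus bounded uniformly in $\ep$. Since $J_\ep\to\one$ strongly, $K_\ep\to K$ when tested against products of test functions. As $K$ is smooth, the bound passes to the limit, which proves \eqref{eq:K}.

Finally, $U(t)QU(t')^*$ is strongly continuous in $(t,t')$, so its kernel on $X^\circ\times X^\circ$ is $K(t,\cdot\,;t',\cdot)$ for every $t,t'$. In particular $K(t,\cdot\,;t,\cdot)$ is the kernel of $\gamma(t)-\gamma_{\rm ref}(t)$, and
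\[
\rho_{\gamma,\gamma_{\rm ref}}(t,x)=\Tr_{\cc^4}K(t,x;t,x).
\]
This function is smooth on $M^\circ$. By \eqref{eq:K}, each of its time derivatives is $O(r^{-1})$, locally uniformly in $t$. Since $r^{-1}\in L^1_{\rm loc}(\rr^3)$, dominated convergence shows that it belongs to $C^\infty(\rr;L^1_{\rm loc}(\rr^3))$.
\end{proof}

\begin{remark}
The estimate \eqref{eq:K} concerns the whole matrix $K$. The same conclusions therefore hold for the spatial components $\Tr_{\cc^4}\big(\alpha_lK(p,p)\big)$ of the relative current.
\end{remark}

\end{document}
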